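\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \B{\mathcal{B}}
\def \id{\mathrm{id}}
\def \Diff{\mathop{\mathrm{Diff}}}
\def \BDiff{\mathop{\mathrm{BDiff}}}
\def \colim{\mathop{\mathrm{colim}}}
\def \co{\colon\thinspace}
\def \MTSO{\mathrm{MTSO}}
\def \BSO{\mathrm{BSO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Broken submersions: one color suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R45; Secondary: 55R40, 55N22, 57K20}

\begin{document}

\begin{abstract}
In this note we study how close an oriented broken submersion can be brought to a fiber bundle. In every even dimension, a broken submersion to a closed simply connected manifold is bordant to a fiber bundle, and it is concordant to a map with at most one singular point in each fiber. In odd dimensions $d\ge 3$ the number of singular points in a fiber cannot be bounded, even up to bordism.

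In dimension $2$ we show that genus $g$ suffices over an $n$-manifold when $3n\le 2g+1$, which is sharp for even $n$, and we find the complete obstruction over an arbitrary base. The positive results rest on a homotopy form of the Madsen-Weiss theorem and of its higher dimensional analogue: folds of a single color perform the plus construction.
\end{abstract}
\maketitle

\section{Introduction}

A submersion $f\co M\to N$ of closed manifolds is a fiber bundle. Its differential is an example of a \emph{formal fibration}, i.e., a stable fiberwise epimorphism $TM\to TN$. Oriented formal fibrations of dimension $d=\dim M-\dim N$ are classified by the infinite loop space of the Madsen-Tillmann spectrum $\MTSO(d)$. Let $X$ be the unit component of this space. Passing from a bundle to its differential, and translating, we get for each closed oriented $d$-manifold $F$ a map
\[
\alpha\co \BDiff F\longrightarrow X .
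\]
By the Madsen-Weiss theorem \cite{MW}, for the surface $F_g$ of genus $g$ this map is an isomorphism in integral homology in degrees $*\ll g$; the rational part of this statement is the Mumford conjecture. Galatius and Randal-Williams \cite{GRW} found an analogue in all even dimensions. These theorems concern homology. For $g\ge 2$ the space $\BDiff F_g$ is aspherical, while $X$ is simply connected.

Sadykov \cite{Sa} compared fiber bundles with \emph{broken submersions}. These are maps whose singularities are framed folds, each component of which is embedded in the base. Different components may cross, and a \emph{coloring} sorts them into embedded families. Theorem~1.3 of \cite{Sa} states that a broken submersion of dimension $2$ to a simply connected manifold $N$, which is a bundle with fiber $F_g$ over $\partial N$, is bordant to a fiber bundle if $g\gg \dim N$. We strengthen this theorem with respect to the dimension, the equivalence relation, the genus and the base.

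A broken component is \emph{null-homologous} if its image represents zero in $H^1(N,\partial N;\Z)$. This is automatic if $N$ is simply connected and $\partial N$ is connected or empty.

\begin{theorem}\label{th:1}
Let $d\ge 2$.
\begin{enumerate}
\item[(a)] Suppose that $d$ is even. Let $f$ be an oriented broken submersion of dimension $d$ to a closed connected manifold, with null-homologous broken components. Then $f$ is concordant to a broken submersion with connected fibers whose folds all have the same color, of index $d/2$. In particular, no fiber of the new map has more than one singular point. Furthermore, $f$ is bordant to a fiber bundle with connected fiber.
\item[(b)] Suppose that $d$ is odd. For every $m\ge 0$ there is an oriented broken submersion of dimension $d$ to a closed simply connected manifold such that every broken submersion bordant to it has a fiber with more than $m$ singular points.
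\end{enumerate}
\end{theorem}

In dimension $2$ we allow a boundary and control the genus.

\begin{theorem}\label{th:2}
Let $f$ be an oriented broken submersion of dimension $2$ to a compact connected $n$-manifold $N$, which is a bundle with fiber $F_g$ over the possibly empty boundary $\partial N$. Suppose that $3n\le 2g+1$ and that the broken components of $f$ are null-homologous. Then
\begin{enumerate}
\item[(a)] $f$ is concordant to a broken submersion with folds of one color and with regular fibers $F_g$ and $F_{g-1}$; if $n\ge 3$, the new map can be chosen to have at most one broken component;
\item[(b)] $f$ is bordant to a bundle with fiber $F_g$.
\end{enumerate}
If $n$ is even and $3n>2g+1$, then (b) fails for some closed simply connected $N$.
\end{theorem}

Some assumption on the broken components is needed; in particular, \cite[Theorem 1.3]{Sa} can fail when $\partial N$ is disconnected (Example~\ref{ex:int}). The exact condition is as follows. In \S\ref{s:7} we assign to each colored broken submersion of dimension $2$ a map $N\to X$. For a nonempty finite set $S$ of colors, let $Y_S\subset N$ be the transverse intersection of the images of the folds with colors in $S$. It defines an oriented bordism class $[Y_S]\in\Omega_{n-|S|}(X)$.

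\begin{theorem}\label{th:3}
Let $f$ be as in Theorem~\ref{th:2}, with $3n\le 2g+1$, but with no assumption on its broken components. Then $f$ is bordant to a bundle with fiber $F_g$ if and only if it has a coloring for which all the classes $[Y_S]$ vanish.
\end{theorem}

We also establish the following facts.
\begin{itemize}
\item The Madsen-Weiss theorem becomes a statement about homotopy groups once folds of one color are allowed. The moduli space of one-colored maps with fibers $F_g$ and $F_{g-1}$ maps to $X$ by a $\lfloor (2g+1)/3\rfloor$-connected map (Proposition~\ref{p:conn}).
\item In no even dimension can the last color in Theorem~\ref{th:1}(a) be removed by a concordance (Remark~\ref{r:one}).
\item Over any closed base, the only rational obstruction in dimension $2$ is the bordism class of the folds of index $0$ (Corollary~\ref{c:rat}).
\item In odd dimensions, for null-homologous components, the only rational obstructions come from the Hirzebruch class (Proposition~\ref{p:odd}).
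\end{itemize}

After the definitions (\S\ref{s:2}) we construct a space $\B$ of formal broken submersions (\S\ref{s:3}) and show that it classifies genuine ones (\S\ref{s:4}). Maps with one color are classified by a double mapping cylinder (\S\ref{s:5}). The main step is to show that this cylinder kills the commutator subgroup of the stable mapping class group (\S\ref{s:6}). Theorems~\ref{th:2} and \ref{th:3} are proved in \S\ref{s:7}, and Theorem~\ref{th:1} in \S\ref{s:8}.

The closest earlier works are \cite{Sa} and the paper of Eliashberg, Galatius and Mishachev \cite{EGM}. From \cite{Sa} we take only the definitions. From \cite{EGM} we take the use of destabilization and wrinkling to make a formal map genuine. Thom spectra with a cell for each singularity are familiar from \cite{RS, MW}. We use the theorems of \cite{MW, GRW} and do not reprove them. That formal classes in even dimensions are realized by bundles is due to those papers, see also \cite{GRW2}. The bound $3n\le 2g+1$ comes from the stable range of \cite{GKRW}, its sharpness from Morita's relations \cite{Mo}, and the odd dimensional obstruction classes from Ebert \cite{Eb}. The slides of \S\ref{s:6} go back to Wall \cite{Wall}. To the best of our knowledge the one color theorems, the unboundedness in odd dimensions and the criterion of Theorem~\ref{th:3} are new.

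We do not treat $d=1$, and we do not decide whether the genus bound is sharp for odd $n$. For $d>2$ the positive results assume null-homologous components, and for odd $d$ our criterion is only rational.

\section{Broken submersions}\label{s:2}

Manifolds are smooth, compact and oriented, bases have positive dimension, and $d\ge 2$. We write $\Diff F$ for the group of orientation preserving diffeomorphisms of $F$ that are the identity near $\partial F$. For $0\le i\le (d+1)/2$ put
\[
q_i=-x_1^2-\cdots-x_i^2+x_{i+1}^2+\cdots+x_{d+1}^2 .
\]

\begin{definition}
Let $f\co M\to N$ be a map with $\dim M-\dim N=d$ and $f^{-1}(\partial N)=\partial M$, which is a product over a collar of $\partial N$. It is a \emph{broken submersion} of dimension $d$ if each component $\sigma$ of its singular set is embedded by $f$ onto a hypersurface $Y$, and neighborhoods of $\sigma$ and $Y$ are identified with neighborhoods of $Y\times 0$ in $Y\times\R^{d+1}$ and $Y\times\R$ so that $f=\id_Y\times q_i$. The identifications are part of the structure, and both preserve orientations for a suitable orientation of $Y$. We call $\sigma$ a \emph{broken component} of \emph{index} $i$.
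\end{definition}

This is the definition of \cite[\S2]{Sa} with the Morse function in normal form. Fix a set $C$ of colors containing countably many colors of each index. A \emph{coloring} gives each broken component a color of its index so that components of the same color have disjoint images. Colorings always exist. The images of the components of color $c$ form a cooriented hypersurface $Y_c\subset N$, with dual class $a_c\in H^1(N;\Z)$. If there are no folds over $\partial N$, this class lies in $H^1(N,\partial N;\Z)$.

Suppose that two broken submersions, over $N_0$ and $N_1$, agree over $\partial N_0=\partial N_1$. A \emph{bordism} between them is a broken submersion over a bordism $W$ from $N_0$ to $N_1$, which is a product over $\partial N_0\times[0,1]$. It is a \emph{concordance} if $W=N_0\times[0,1]$.

\begin{example}\label{ex:int}
Over $N=[0,1]$ start with the fiber $F_g$, create a sphere by a fold of index $0$, and join it to $F_g$ by a fold of index $1$. The base is simply connected, and both end fibers are $F_g$. In any bordism the folds of index $0$ form a compact $1$-manifold, so the parity of their number at the ends is preserved. Hence this map is not bordant to a fiber bundle, however large $g$ is.
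\end{example}

\section{Formal broken submersions}\label{s:3}

For a color $c$, let $q_c$ be the form of its index. Attach to $\BSO(d)$, for each $c$, a disc $D_c=D^{d+1}$ along the map classifying the bundle $\ker dq_c$ over $S^d$. Call the resulting space $B$. Choose a function $\rho\ge 0$ on $D^{d+1}$ that vanishes precisely on $S^d$. The kernel of
\[
(v,s)\longmapsto dq_c(v)+s\rho, \qquad (v,s)\in TD_c\oplus\R,
\]
is a vector bundle over $D_c$ that restricts to $\ker dq_c\oplus\R$ over $S^d$. These bundles and $\gamma_d\oplus\R$ over $\BSO(d)$ glue to an oriented bundle $\xi$ of rank $d+1$ over $B$. Put $E=\MTSO(d)$, and let $E_b$ be the Thom spectrum of $\R-\xi$. There is a cofiber sequence
\begin{equation}\label{eq:cof}
E\longrightarrow E_b\longrightarrow \bigvee_{c\in C}\Sigma^\infty S^1\xrightarrow{\ (u_c)\ }\Sigma E .
\end{equation}

Let $T$ be the weak product of circles indexed by $C$. We define $\B$ to be the homotopy pullback of
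\[
\Omega^\infty E_b\longrightarrow \Omega^\infty\bigvee_{c\in C}\Sigma^\infty S^1\longleftarrow T .
\]
Equivalently, $\B$ is the homotopy fiber of $\sum u_c\co T\to\Omega^\infty\Sigma E$. Thus there is a principal fibration
\begin{equation}\label{eq:fib}
\Omega^\infty E\longrightarrow\B\longrightarrow T .
\end{equation}

By the Pontryagin-Thom construction, a generic map from a manifold $W$ to $\B$ amounts to the following \emph{formal data}, and a homotopy amounts to such data over $W\times[0,1]$.
\begin{enumerate}
\item Maps $G\co M\to W$ and $\ell\co M\to B$, with a stable isomorphism $TM\oplus\R\cong G^*TW\oplus\ell^*\xi$. The preimage $\Sigma_c\subset M$ of the center of $D_c$ is then a manifold whose map to $W$ has codimension $1$ and a stable normal framing.
\item Embedded cooriented hypersurfaces $Y_c\subset W$, almost all empty.
\item For each $c$, a bordism $Z_c\to W\times[0,1]$ with a stable normal framing between $\Sigma_c\to W$ and $Y_c\subset W$.
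\end{enumerate}

A colored broken submersion $f\co M\to N$ provides such data. Near the folds we have the tubes $Y_c\times D_c\subset M$. Let $\ell$ be the projection to $D_c$ on the tubes, and let it classify $\ker df$ elsewhere. If $t$ is the normal coordinate of $Y_c$, then $(v,s)\mapsto df(v)+s\rho\,\partial_t$ is an epimorphism $TM\oplus\R\to f^*TN$ with kernel $\ell^*\xi$. We have $\Sigma_c=Y_c$, and $Z_c$ is a cylinder. The resulting \emph{classifying map} $N\to\B$ is natural under transverse pullbacks. Its projection to $T$ represents the classes $a_c$.

A closed $d$-manifold $F$ defines a point $[F]$ in the fiber of (\ref{eq:fib}). Let $\iota_F\co X\to\B$ be the translation $x\mapsto x+[F]$. The classifying map of the universal bundle with fiber $F$ is $\iota_F\circ\alpha$.

\begin{lemma}\label{l:lift}
(a) If $F$ and $F'$ are bordant, then $\iota_F\simeq\iota_{F'}$.

(b) Let $f$ be a colored broken submersion over a connected manifold $N$, with null-homologous broken components. Let $F$ be a regular fiber. If $\partial N\ne\emptyset$, suppose that $f$ is a bundle with fiber $F$ over $\partial N$. Then the classifying map of $f$ is homotopic relative to $\partial N$ to $\iota_F\circ\phi$ for some $\phi\co N\to X$.
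\end{lemma}
\begin{proof}
A Morse function on a bordism is a broken submersion over an interval, so it gives a path from $[F]$ to $[F']$ in $\B$. Acting on this path by $X$ proves (a). In (b) the map $N\to T$ is null-homotopic relative to $\partial N$, or relative to a regular value if $N$ is closed. Lift the null-homotopy in (\ref{eq:fib}).
\end{proof}

For a polynomial $p$ in the Pontryagin classes, the Thom isomorphism for $E_b$ gives a class $\kappa_p\in H^{|p|-d}(\B;\Q)$. On $f$ its value is $f_!\,p(TM-f^*TN)$. For $d=2$ we also have the Miller-Morita-Mumford classes $\kappa_i\in H^{2i}(E;\Q)$, $i\ge1$. By (\ref{eq:cof}) they extend uniquely to $E_b$, and so are defined on $\B$. All these classes come from the version of $E_b$ with one cell for each index, and hence their values do not depend on the coloring. Over a closed base $N$, a \emph{characteristic number} of $f$ is the value on $[N]$ of a product of $\kappa$-classes and Pontryagin classes of $N$. Characteristic numbers are bordism invariants.

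\section{The h-principle}\label{s:4}

We use the wrinkling theorem of Eliashberg and Mishachev \cite{EM} in the form given in \cite[\S2.2 and Appendix A]{EGM}. A \emph{spherical double fold} in a map to an $n$-manifold is a part of the map equivalent to the restriction of
\[
\id_{S^{n-1}}\times h, \qquad h(z,x)=z^3-3z\pm x_1^2\pm\cdots\pm x_d^2,
\]
to a neighborhood of $S^{n-1}\times[-1,1]\times 0$. Replacing $\partial h/\partial z$ near $[-1,1]\times0$ by a positive function gives the \emph{regularized differential}, which is an epimorphism.

\begin{theorem}[Eliashberg-Mishachev]\label{th:wr}
Let $G\co M_0\to W$ be a map with $\dim M_0>\dim W$, covered by a fiberwise epimorphism $\Phi\co TM_0\to TW$ that equals $dG$ near $\partial M_0$. Then there is a map $G'$, arbitrarily $C^0$-close to $G$ and equal to it near $\partial M_0$, whose singularities are finitely many disjoint spherical double folds. The images of the folds bound balls in $W$, and the regularized differential of $G'$ is homotopic to $\Phi$ relative to $\partial M_0$.
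\end{theorem}

\begin{theorem}\label{th:h}
Let $\dim W\ge2$, and let $f$ be a colored broken submersion over $\partial W$. Every extension $\phi\co W\to\B$ of its classifying map is homotopic relative to $\partial W$ to the classifying map of a colored broken submersion that extends $f$.
\end{theorem}
\begin{proof}
Represent $\phi$ by formal data that come from the product extension of $f$ over a collar of $\partial W$. All changes below are relative to $\partial W$.

\emph{The prescribed folds.} Attach $Z_c\times D_c$ to $M\times[0,1]$ along the tubular neighborhood $\Sigma_c\times D_c$ of $\Sigma_c$ in $M\times 1$. The map $\ell$ extends as the projection to $D_c$, and the framing of $Z_c$ extends the stable isomorphism. This is a homotopy of $\phi$, after which $\Sigma_c=Y_c$ and $Z_c$ is a cylinder. Since $D_c$ is contractible, a further homotopy makes $G$ equal to $\id\times q_c$, with its standard formal data, near each tube $Y_c\times D_c$. Let $M_0$ be the complement in $M$ of the open tubes and of the part over an open collar of $\partial W$. We may assume that $G(M_0)$ misses a smaller collar. The map $\ell$ takes $M_0$ to $\BSO(d)$. So on $M_0$ we have a stable isomorphism
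\[
TM_0\cong G^*TW\oplus \ell^*\gamma_d ,
\]
and near $\partial M_0$ it is the unstable isomorphism defined by a submersion.

\emph{Destabilization.} Put $m=\dim M_0\ge4$. The space $\mathrm{SO}/\mathrm{SO}(m+1)$ is $m$-connected, so we may assume that the isomorphism involves only one extra trivial summand. The obstruction to removing this summand relative to $\partial M_0$ is an integer in $\pi_m(S^m)$ for each component of $M_0$. Perform a trivial $j$-surgery in a small disc, with $j=0$ or $1$, and extend the formal data over its trace. This changes $\phi$ by a homotopy. By the Poincar\'e-Hopf theorem it changes the obstruction, up to a universal sign, by the relative Euler characteristic $(-1)^{j+1}$ of the trace. Hence we can make the obstruction zero. We obtain an epimorphism $\Phi$ as in Theorem~\ref{th:wr}.

\emph{Wrinkling.} Apply that theorem, and give each new fold sphere an unused color. By the Morse lemma for $h$, the new folds are broken components. We get a colored broken submersion over $W$ that extends $f$.

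\emph{The homotopy class.} If we use the regularized differential on the double folds, the formal data still represent $\phi$. It remains to compare this with the classifying map, and we do so for one double fold at a time. Let $c,c'$ be its colors. Write the model as $S^{n-1}\times D\to S^{n-1}\times J$, where $n=\dim W$, $D$ is a $(d+1)$-disc, and $J$ is an interval. The disc $D$ carries two sets of formal data over $J$, the broken one and the regularized one, and they agree near $\partial D$. Glue the first to the negative of the second. The result $\Theta$ is a set of formal data over $J$, empty near the ends, and so it is a loop in $\B$ involving only $c$ and $c'$.

The broken disc is bordant relative to $\partial D$ to the disjoint union of the regularized disc and $\Theta$, by a bordism that is a product near the two fold points. Multiply this bordism by $S^{n-1}$. We see that the two maps to $\B$ differ by disjoint union with the pullback of $\Theta$ along the map $W\to J/\partial J$ that collapses the complement of $S^{n-1}\times J$. This map is null-homotopic relative to $\partial W$, because the sphere bounds a ball. The colors $c,c'$ occur nowhere else, so the null-homotopy gives a homotopy in $\B$.
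\end{proof}

\begin{corollary}\label{c:h}
If the classifying maps of two colored broken submersions are homotopic, or bordant, relative to the boundary, then the broken submersions are concordant, or bordant, respectively. Every map to $\B$ from a closed manifold of dimension at least $2$ is homotopic to a classifying map.
\end{corollary}

\section{Maps with one color}\label{s:5}

In this section and the next, $d=2k$. A \emph{tube} in a $d$-manifold $V$ is an embedding $w\co D^k\times S^k\to \mathrm{Int}\,V$. Let $V^\circ$ be the complement of its interior, and let $V_w=V^\circ\cup S^{k-1}\times D^{k+1}$ be the result of surgery. We write $P(V,w)$ for the double mapping cylinder of
\[
\BDiff V_w\longleftarrow\BDiff V^\circ\longrightarrow\BDiff V .
\]
Over the two ends we have the universal bundles. Over the cylinder $\BDiff V^\circ\times[-1,1]$ we join them by the trace of the surgery, with its standard Morse function. This family has a fold of index $k$ over the \emph{middle} $\BDiff V^\circ\times0$, and no other singularities. Give the fold a color.

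Suppose that $V$ is closed. Then the pullback of the family along a map $N\to P(V,w)$ transverse to the middle is a broken submersion with one color. The construction of \S\ref{s:3} applies to the universal family and gives a map $P(V,w)\to\B$. Its projection to $T$ factors through the cylinder coordinate in $[-1,1]$. Therefore it is homotopic relative to $\BDiff V$ to $\iota_V\circ\alpha_P$, where
\[
\alpha_P\co P(V,w)\longrightarrow X
\]
extends $\alpha$.

If $\partial V$ is a sphere, we first close up the fibers by a fixed manifold. Gluing in a fixed piece changes the Pontryagin-Thom map by a translation. So $\alpha_P$ does not depend, up to homotopy, on how the fibers are closed up, and it is compatible with gluing fixed cobordisms to $\partial V$.

\begin{definition}
A \emph{slide} along $w$ is an element of $\Diff V$ which is the identity on the tube $w$, and for which the induced element of $\Diff V_w$ is isotopic to the identity.
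\end{definition}

By the van Kampen theorem, slides along $w$ are trivial in $\pi_1P(V,w)$.

\begin{example}\label{ex:surf}
Let $V=F_g$ with $g\ge1$, and let $w$ be a nonseparating annulus. Then $V_w=F_{g-1}$, and we write $P_g=P(V,w)$. The Dehn twist about a curve parallel to $w$ is a slide, and it normally generates the mapping class group of $F_g$. The map $\pi_0\Diff V^\circ\to\pi_0\Diff F_{g-1}$ is onto. Hence $P_g$ is simply connected.
\end{example}

\section{Slides}\label{s:6}

We need an analogue of Example~\ref{ex:surf} for $k\ge2$. Choose a handlebody $Q$ of dimension $2k$, with one $0$-handle and with handles of index at most $k$, whose Gauss map $Q\to\BSO(2k)$ is $k$-connected. For example, make the Gauss map of a closed manifold $k$-connected by surgery below the middle dimension, and take the union of its handles of index at most $k$.

Let $W_g$ be the double of the boundary connected sum of $Q$ and $g$ copies of $D^k\times S^k$. Then $W_g=W_0\,\#\,g(S^k\times S^k)$. It is null-bordant, and its Gauss map is again $k$-connected. Let $V_g$ be the complement of an open disc in $W_g$. We include $V_g$ in $V_{g+1}$ by attaching a collar with one summand $S^k\times S^k$, and put
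\[
\Gamma=\colim_g\ \pi_0\Diff V_g .
\]

A tube is \emph{standard} if it is the image, under a diffeomorphism of some $V_g$, of the product tube about one of the factors in one of the summands $S^k\times S^k$. Summands can be permuted and factors can be exchanged. So any two standard tubes differ by a diffeomorphism and an orthogonal change of parameters, and the latter does not affect the notion of a slide. Let $K\subset\Gamma$ be generated by the slides along standard tubes. It is the normal closure of the slides along any one of them.

\begin{proposition}\label{p:ab}
The group $\Gamma/K$ is abelian.
\end{proposition}

The proof uses two kinds of slides. Let $H$ be the complement of an open disc in $S^k\times S^k$; it is a neighborhood of two plumbed tubes. Let $D^k_-\subset S^k$ be the lower hemisphere.

\begin{lemma}\label{l:slide}
Let $M$ be a connected $2k$-manifold, and let $w\subset A\subset M$ be one of the following.
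\begin{enumerate}
\item[(i)] $A$ is a copy of $H$ in the interior of $M$, and $w$ is one of its two tubes.
\item[(ii)] $A$ is a copy of $D^k\times S^k$ that meets $\partial M$ in $S^{k-1}\times D^k_-$, and $w=\frac12D^k\times S^k$.
\end{enumerate}
Let $j\co A\to M$ be an orientation preserving embedding which is the identity on $w$ and near $A\cap\partial M$, and which takes the rest of $A$ to the interior of $M$. Then $j$ is the restriction of a slide along $w$.
\end{lemma}
\begin{proof}
After surgery on $w$ we have two embeddings of $A_w$ in $M_w$, the inclusion and $j_w$. In case (i), $A_w$ is a disc and $M_w$ is connected. In case (ii), $A_w$ is $S^{k-1}\times D^{k+1}$, attached to the boundary along $S^{k-1}\times D^k_-$, so it shrinks into a neighborhood of that set, on which the two embeddings agree. In both cases the embeddings are ambient isotopic relative to the boundary. Thus $j_w$ extends to a diffeomorphism of $M_w$ isotopic to the identity. This diffeomorphism is the identity on the piece glued in by the surgery. Undoing the surgery gives the required slide.
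\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ab}]
Let $\gamma,\delta\in\Diff V_g$. Enlarging $Q$, we write $W_g=Q\cup\bar Q$ and $V_g=W_g\setminus\mathrm{Int}\,\Delta$. We may take $\Delta$ to be a small disc centered at a point of $\partial Q$ on the $0$-handle. New summands $S^k\times S^k$ may be added at any points close enough to $\partial\Delta$, on either side of $\partial Q$.

We claim that, after adding summands on the side of $\bar Q$ only, we can change $\gamma$ by an isotopy and by elements of $K$ so that it is the identity on $Q$. By symmetry, after adding summands on the side of $Q$ only, we can make $\delta$ the identity on $\bar Q$. In the manifold with both sets of summands the new diffeomorphisms have disjoint supports. Therefore they commute, and the proposition follows.

We prove the claim one handle at a time, in the order of increasing index. The union of $\Delta$ and the $0$-handle is a disc, and an isotopy makes $\gamma$ the identity on it. At each later step, let $M$ be the closure of the complement of $\Delta$ and of the handles already treated. We regard $\gamma$ as an element of $\Diff M$.

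Suppose that the next handle has index $j<k$. The Gauss map of $W_g$ is $k$-connected, so its oriented frame bundle is $(k-1)$-connected. The same holds for $M$, because we have removed a neighborhood of a complex of dimension less than $k$. Hence the framed core of the handle and its image under $\gamma$ are homotopic in the frame bundle, relative to their common boundary. By the Smale-Hirsch theorem they are regularly homotopic. Since $2j+1<2k$, a generic regular homotopy is an isotopy. By isotopy extension we can make $\gamma$ the identity on the handle.

Now suppose that the next handle has index $k$. Its double is a copy of $D^k\times S^k$ in $M$, in which the handle is $D^k\times D^k_-$. It meets $\partial M$ as in Lemma~\ref{l:slide}(ii). Add a new summand $S^k\times S^k$, with tubes $e$ and $e'$, in a disc on which $\gamma$ is the identity and which misses the doubles of the $k$-handles. Form the framed connected sum of the upper half of $D^k\times S^k$ with $e$, along an arc that misses $e'$. We get a new copy $A$ of $D^k\times S^k$ as in Lemma~\ref{l:slide}(ii). It still contains the handle, and its tube $w$ is plumbed with $e'$ in the same way as $e$ is. Let $A'$ be a neighborhood of $w\cup e'$; it is a copy of $H$.

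Apply Lemma~\ref{l:slide}(i) to the embedding of the new summand onto $A'$ that is the identity on $e'$. It shows that $w$ is the image of $e$ under a diffeomorphism, so $w$ is standard. Next, $\gamma$ is the identity on $e'$. By Lemma~\ref{l:slide}(i) there is a slide $\lambda_1$ along $e'$ that agrees with $\gamma$ on $A'$. Then $\lambda_1^{-1}\gamma$ is the identity on $w$. By Lemma~\ref{l:slide}(ii) there is a slide $\lambda_2$ along $w$ that agrees with $\lambda_1^{-1}\gamma$ on $A$. Both slides are supported in $M$ and represent elements of $K$, and $\lambda_2^{-1}\lambda_1^{-1}\gamma$ is the identity on the handle. This proves the claim.
\end{proof}

\section{Surface bundles}\label{s:7}

In this section $d=2$. Let $\Gamma_{g,r}$ be the mapping class group of the surface of genus $g$ with $r$ boundary circles, and put $\Gamma_g=\Gamma_{g,0}$. For $r\ge1$ or $g\ge2$, its classifying space is that of the diffeomorphism group. We use the following results, with integral coefficients.
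\begin{enumerate}
\item[(A)] The map $\colim_g H_*(\Gamma_{g,1})\to H_*(X)$ is an isomorphism \cite{MW}. In particular, $X$ is simply connected. Also $H^*(X;\Q)=\Q[\kappa_1,\kappa_2,\dots]$, and half the Euler number gives an isomorphism $\pi_0E\cong\Z$.
\item[(B)] $H_j(\Gamma_{g,1},\Gamma_{g-1,1})=0$ for $3j\le 2g-1$ \cite[Theorem B]{GKRW}.
\item[(C)] Capping off a boundary circle induces an isomorphism $H_j(\Gamma_{g,r+1})\to H_j(\Gamma_{g,r})$ for $3j\le 2g$ and $r\ge0$. This is Harer stability in the range of Boldsen and Randal-Williams, see \cite[Theorems 1.1 and 1.2]{Wa}.
\end{enumerate}

\begin{proposition}\label{p:conn}
Let $n\ge1$ and $3n\le 2g+1$. Then $H_j(X,\BDiff F_g)=0$ for $j\le n$, and the map $\alpha_P\co P_g\to X$ is $n$-connected.
\end{proposition}
\begin{proof}
Both $X$ and $P_g$ are simply connected, which settles the case $n=1$. If $n\ge2$, then $g\ge3$. By (A) and (B) we have $H_j(X,B\Gamma_{g,1})=0$ for $j\le n$. Since $3(n-1)\le 2(g-1)$, (C) shows that for $j\le n-1$
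\[
H_j(\Gamma_g,\Gamma_{g,1})=0, \qquad H_j(P_g,B\Gamma_g)\cong H_j(\Gamma_{g-1},\Gamma_{g-1,2})=0 .
\]
The exact sequence of the triple $(X,B\Gamma_g,B\Gamma_{g,1})$ gives the first assertion. That of $(X,P_g,B\Gamma_g)$ then gives $H_j(X,P_g)=0$ for $j\le n$. The relative Hurewicz theorem completes the proof.
\end{proof}

By the Atiyah-Hirzebruch spectral sequence it follows that
\begin{equation}\label{eq:van}
\Omega_n(X,\BDiff F_g)=0\qquad\text{for } 3n\le 2g+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Color $f$. By Lemma~\ref{l:lift} its classifying map is homotopic relative to $\partial N$ to $\iota_{F_g}\circ\phi$ for some $\phi\co N\to X$; here we use that all closed surfaces are bordant. By (\ref{eq:van}), $\phi$ is bordant relative to $\partial N$ to a map that factors through $\BDiff F_g$. By Proposition~\ref{p:conn}, it lifts up to homotopy relative to $\partial N$ to a map $\psi\co N\to P_g$. Corollary~\ref{c:h} gives (b) and the first part of (a).

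Let $n\ge3$. Let $Y$ be the preimage of the middle under $\psi$, which we may assume to be nonempty. It divides $N$ into parts $N_+$ and $N_-$ with fibers $F_g$ and $F_{g-1}$. We make $Y$ connected by the standard exchange of handles. Consider an embedded arc in $N_\pm$ with ends on $Y$. Suppose that its image is homotopic, relative to its ends and within its half of $P_g$, to a path in the middle. Pushing a neighborhood of the arc across the middle changes $\psi$ by a homotopy, and changes $Y$ by a surgery along the arc. Every arc in $N_-$ has this property, since $\Gamma_{g-1,2}\to\Gamma_{g-1}$ is onto.

First we arrange that the monodromy of some component of $N_+$ is all of $\Gamma_g$. Make $\psi$ constant on a ball in $N_+$. A loop $\tau$ in $\BDiff F_g$ bounds a disc $u\co D^2\to P_g$. Choose $v\co D^n\to D^2$ which is constant on $\partial D^n$ and wraps a diameter once around $\partial D^2$. Replacing $\psi$ by $u\circ v$ on a smaller ball does not change its homotopy class, and it adds $\tau$ to the monodromy. Do this for a finite set of generators of $\Gamma_g$.

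Next, by surgeries along arcs in $N_-$, make the boundary of each component of $N_-$ connected. Then $N_+$ is connected. Its monodromy is onto, so any two components of $Y$ can be joined by an arc in $N_+$ with the required property. Since $n\ge3$, this arc can be embedded, and removing it leaves $N_+$ connected with surjective monodromy. After finitely many steps $Y$ is connected.

Finally, let $n=2m$ and $3n>2g+1$, so that $m>g/3$. There is a nonzero class $R\in H^n(X;\Q)$ that vanishes on $\BDiff F_g$. Indeed, for $g\le1$ we can take $\kappa_1^m$. For $g\ge2$, Morita \cite{Mo} proved that on $B\Gamma_g$ every $\kappa_i$ is a polynomial in $\kappa_1,\dots,\kappa_{\lfloor g/3\rfloor}$, and we take the relation that expresses $\kappa_m$. The Pontryagin ring $H_*(X;\Q)$ is generated by spherical classes, so $R$ is nonzero on some map to $X$ from an $n$-dimensional product of even dimensional spheres. By Corollary~\ref{c:h} this map is realized by a broken submersion. Its characteristic number $R$ is nonzero, so it is not bordant to a bundle with fiber $F_g$.
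\end{proof}

We now drop the assumption on the broken components. Set aside one color $c_0$, which will not be used in the colorings of Theorem~\ref{th:3}. Let $T'$ be the weak product of the circles of the other colors.

\begin{proposition}\label{p:split}
There is a map $r\co\B\to X$ with $r\circ\iota_{F}\simeq\id$ for every closed surface $F$, such that $r$ and the projection to $T'$ form a weak equivalence $\B\to X\times T'$.
\end{proposition}
\begin{proof}
The class $u_c\in\pi_0E$ is represented by $S^2$ with the plane bundle $\ker dq_c$, whose Euler number is $\pm2$. So $u_c=\epsilon_cu$, where $u=u_{c_0}$ is a generator and $\epsilon_c=\pm1$. Regard $u$ as a map $S^1\to\Omega^\infty\Sigma E$. The obstruction to its being an H-map lies in $\pi_2(\Omega^\infty\Sigma E)=\pi_1X=0$. Hence $\sum u_c\simeq u\circ\mu$, where $\mu\co T\to S^1$ is the sum of the coordinates with signs $\epsilon_c$. (This is clear on finite products of circles. Each is a retract of the next, so there is no $\lim^1$ term.)

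Thus $\B$ is the pullback along $\mu$ of the homotopy fiber $\B_0\to S^1$ of $u$. The map $\mu$ and the projection identify $T$ with $S^1\times T'$, so $\B\simeq\B_0\times T'$. The boundary map $\pi_1S^1\to\pi_0E$ is an isomorphism, and so $\iota_F\co X\to\B_0$ is a weak equivalence. By Lemma~\ref{l:lift}(a) its homotopy class does not depend on $F$.
\end{proof}

The map $N\to X$ mentioned in the introduction is the composition of the classifying map with $r$. The manifolds $Y_S$ are oriented by fixing an order on the colors.

\begin{proof}[Proof of Theorem~\ref{th:3}]
Suppose that $f$ is bordant to a bundle. A coloring of the bordism induces a coloring of $f$, and the intersections $Y_S$ of the bordism are null-bordisms over $X$ of those of $f$.

Conversely, taking transverse preimages of points in the circle factors gives an isomorphism
\[
\Omega_n(X\times T',\BDiff F_g)\cong\Omega_n(X,\BDiff F_g)\oplus\bigoplus_{S\ne\emptyset}\Omega_{n-|S|}(X).
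\]
By Proposition~\ref{p:split}, the classifying map of $f$ defines an element of this group. Its first component is zero by (\ref{eq:van}), and the others are the classes $[Y_S]$. If these vanish, the classifying map is bordant relative to $\partial N$ to that of a bundle with fiber $F_g$. Apply Corollary~\ref{c:h}.
\end{proof}

\begin{corollary}\label{c:rat}
Let $f$ be an oriented broken submersion of dimension $2$ to a closed manifold $N$, and let $Y^0$ be the sum of the images of its components of index $0$. A disjoint union of a positive number of copies of $f$ is bordant to a fiber bundle if and only if every product of classes $\kappa_i$ and Pontryagin classes of $N$ vanishes on $[Y^0]$. In particular, this is so if $f$ has no folds of index $0$.
\end{corollary}
\begin{proof}
These numbers are additive bordism invariants, and they vanish for bundles. Conversely, suppose that they vanish for $f$. Put $a_S=\prod_{c\in S}a_c$. By Proposition~\ref{p:split} and the Leray-Hirsch theorem, a class in $\Omega_n(\B)\otimes\Q$ comes from $X$ if it is annihilated by all products $x\,a_S$ with $S\ne\emptyset$, where $x$ is a monomial in $\kappa$-classes and Pontryagin classes.

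Color $f$, and let $f'$ be the disjoint union of its recolorings by all permutations $\pi$ of the colors used that preserve the index. Without its colors, $f'$ is a multiple of $f$. The value of $x\,a_S$ on $f'$ is the value of $x\sum_\pi\prod_{c\in S}a_{\pi(c)}$ on $[N]$. Let $a^i$ be the sum of the classes $a_c$ of index $i$. Crossing a fold of index $0$ or $1$ changes the Euler characteristic of the fiber by $2$ or $-2$, so $a^0=a^1$.

If $S$ contains two colors of the same index, the sum over $\pi$ is zero by antisymmetry. If $S$ consists of one color of each index, the sum is a multiple of $a^0a^1=(a^0)^2=0$. If $S$ is a single color, the sum is a multiple of $a^0$, which is dual to $Y^0$. So all the values vanish, and a multiple of the class of $f'$ comes from $\Omega_n(X)$. By (\ref{eq:van}) with $g$ large and Corollary~\ref{c:h}, that multiple is bordant to a bundle.
\end{proof}

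\begin{example}
The multiple is needed. Let $x,y$ be a basis of $H^1(S^1\times S^1;\Z)$. Since $\mu$ vanishes on it, the map to $T$ given by three colors of index $1$ with classes $x$, $y$, $-x-y$ lifts to $\B$. Realize the lift by a broken submersion. Corollary~\ref{c:rat} applies to it. However, the image of its folds has an odd number of double points, and this parity is a bordism invariant.
\end{example}

\section{Proof of Theorem~\ref{th:1}}\label{s:8}

\begin{proof}[Proof of Theorem~\ref{th:1}(a)]
The case $d=2$ follows from Theorem~\ref{th:2} with $g$ large. Let $d=2k\ge4$. We use the manifolds $V_g$ of \S\ref{s:6}, with $g\ge1$, and fix a standard tube $w\subset V_1$. Let $\mathcal V$ and $\mathcal P$ be the telescopes of the spaces $\BDiff V_g$ and $P(V_g,w)$. By \S\ref{s:5} we have maps
\[
\mathcal V\longrightarrow\mathcal P\xrightarrow{\ \alpha_P\ }X
\]
with composition $\alpha$.

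The Gauss map of $V_g$ is $k$-connected. In this situation the theorem of Galatius and Randal-Williams \cite[Theorem 1.5]{GRW}, applied to the structure $\BSO(2k)\to\mathrm{BO}(2k)$, states that $\alpha\co\mathcal V\to X$ is acyclic. It holds in all even dimensions, including $4$. Recall two properties of acyclic maps \cite{HH}. The kernel of $\pi_1\alpha$ is perfect. Moreover, a map from $\mathcal V$ that kills this kernel factors through $\alpha$, uniquely up to homotopy.

The map $\Gamma=\pi_1\mathcal V\to\pi_1\mathcal P$ kills the slides along $w$, and so factors through $\Gamma/K$. This group is abelian by Proposition~\ref{p:ab}, so the perfect kernel dies in $\pi_1\mathcal P$. Hence there is a map $s\co X\to\mathcal P$ such that $s\circ\alpha$ is homotopic to the inclusion. By uniqueness, $\alpha_P\circ s\simeq\id_X$.

Now color $f$, and let $F$ be a connected manifold bordant to a regular fiber. By Lemma~\ref{l:lift}, the classifying map of $f$ is homotopic to $\iota_F\circ\phi$ for some $\phi\co N\to X$. Since $N$ is compact, $s\circ\phi$ deforms into some $P(V_g,w)$. Pull back the universal family, and close up its fibers by the complement of a disc in $F$. We get a broken submersion with connected fibers and with folds of one color, of index $k$. Its classifying map is
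\[
\iota_{F\#W_g}\circ\alpha_P\circ s\circ\phi\ \simeq\ \iota_F\circ\phi ,
\]
because $W_g$ is null-bordant. By Corollary~\ref{c:h} it is concordant to $f$.

Since $\alpha$ is a homology isomorphism, it is an isomorphism on oriented bordism. So $\phi$ is bordant to a map that factors through some $\BDiff V_g$. Closing up the fibers in the same way, we see that $f$ is bordant to a bundle with fiber $F\#W_g$.
\end{proof}

Let $L_j$ be the Hirzebruch polynomial of degree $4j>d$. It is nonzero in $H^*(\BSO(2);\Q)$, because the even Bernoulli numbers are nonzero, and hence it is nonzero in $H^*(\BSO(d);\Q)$. Therefore the primitive class $\kappa_{L_j}$ is nonzero on $\pi_{4j-d}(X)$.

\begin{remark}\label{r:one}
For $n=4j-d\ge2$, Corollary~\ref{c:h} thus gives a broken submersion $M\to S^n$ with $\kappa_{L_j}\ne0$, i.e., with $M$ of nonzero signature. The total space of a bundle over $S^n$ has signature zero \cite{CHS}. So this map is not concordant to a bundle, and the number of colors in Theorem~\ref{th:1}(a) is optimal.
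\end{remark}

For odd $d$ we use the following theorem of Ebert \cite[\S1]{Eb}. The kernel of
\[
\alpha^*\co H^*(X;\Q)\longrightarrow\prod_F H^*(\BDiff F;\Q),
\]
where $F$ ranges over all closed oriented $d$-manifolds, is the ideal generated by the classes $\kappa_{L_j}$ with $4j>d$.

\begin{proof}[Proof of Theorem~\ref{th:1}(b)]
Choose distinct integers $j_0,\dots,j_m$ with $4j_i-d\ge2$, and maps $S^{4j_i-d}\to X$ on which $\kappa_{L_{j_i}}$ is nonzero. Their sum is a map to $X$ from the product $N$ of the spheres. Realize it by a broken submersion $f$. The classes are primitive and the spheres have distinct dimensions, so the characteristic number $\kappa_{L_{j_0}}\cdots\kappa_{L_{j_m}}$ of $f$ is nonzero.

Let $f'$ be a broken submersion over a closed manifold $N'$ with at most $m$ singular points in each fiber. A small perturbation near each fold preserves this property and makes the images of the broken components mutually transverse. Let $S_i\subset N'$ be the submanifold of points that lie on exactly $i$ of these images, where $0\le i\le m$. The images are cooriented, so $S_i$ can be pushed off them into the set of regular values. Over that set $f'$ is a bundle. By Ebert's theorem, every $\kappa_{L_j}$ therefore vanishes on a tubular neighborhood of $S_i$. These $m+1$ open sets cover $N'$, so any product of $m+1$ such classes is zero on $N'$. Hence $f'$ is not bordant to $f$.
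\end{proof}

\begin{proposition}\label{p:odd}
Let $d\ge3$ be odd, and let $f$ be an oriented broken submersion of dimension $d$ to a closed connected manifold, with null-homologous broken components. A positive multiple of $f$ is bordant to a fiber bundle if and only if every characteristic number of $f$ with a factor $\kappa_{L_j}$, $4j>d$, vanishes.
\end{proposition}
\begin{proof}
Necessity follows from Ebert's theorem. For the converse, write the classifying map as $\iota_F\circ\phi$. Since $d$ is odd, the classes $\kappa_p$ generate $H^*(X;\Q)$. By Ebert's theorem and the assumption, the class of $\phi$ in $\Omega_*(X)\otimes\Q=H_*(X;\Q)\otimes\Omega_*$ lies in the span of the images of the spaces $\BDiff F'$. So a positive multiple of this class is a finite sum of classes of bundles. To a bundle with fiber $F'$ add the trivial bundle with fiber $(-F')\sqcup F$. This does not change its map to $X$ up to homotopy, and it makes its fiber bordant to $F$. Lemma~\ref{l:lift}(a) and Corollary~\ref{c:h} complete the proof.
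\end{proof}

\end{document}
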